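\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Mbar}{\overline M}
\newcommand{\BQH}{\operatorname{BQH}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KVar}{K_0(\mathrm{Var}_{\mathbb C})}
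\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title{Big quantum cohomology and atoms of product stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed presentation of the big quantum cohomology of a product of
two smooth projective Deligne--Mumford stacks, valid at every parameter and
with no semisimplicity hypothesis. We deduce that the atoms of a product, and
in particular the Hodge atoms of a product of varieties, are exactly the
tensor products of the atoms of the factors. It follows that Hodge atoms
define a ring homomorphism on the Grothendieck ring of complex varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum cohomology of a product was studied by Kontsevich and Manin
\cite{KM}. Behrend \cite{Beh} proved that the Gromov--Witten classes of a
product of smooth projective varieties are cup products of the classes of the
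factors, and Andreini, Jiang and Tseng \cite{AJT} extended this to
Deligne--Mumford stacks. These formulas identify the big quantum product of
$\X_1\times\X_2$ with a tensor product at the \emph{decomposable} parameters
$t\otimes1+1\otimes s$. If the two state spaces have dimensions $N_1$ and
$N_2$, such parameters fill only $N_1+N_2-1$ of the $N_1N_2$ directions. In
the other directions the formulas give one Taylor coefficient at a time,
through intersection theory on $\Mbar_{0,n}$. The case of two semisimple
factors was worked out by Kaufmann \cite{Kau}.

The general parameter, for factors that are not semisimple, is what the theory
of atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} requires. The
\emph{Hodge atoms} of a variety are the local factors of its quantum
cohomology at a general Hodge class. They are the tool by which \cite{KKPY}
proves that a very general cubic fourfold is irrational. Atoms are hard to
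compute, because a local factor at a special parameter may split at a general
one; see \cite{BFGMP,BGKM} for ways around this difficulty. Their behaviour
under blow-ups and projective bundles follows from theorems of Iritani
\cite{Iri} and Iritani--Koto \cite{IK}. To our knowledge, their behaviour
under arbitrary products has not been determined.

Here we settle both questions. {\bf Theorem \ref{thm:presentation}} computes
the big quantum product of $\X_1\times\X_2$ at every parameter. After a
canonical change of coordinates, the spectrum of the quantum product at
$\sigma$ consists of the pairs $(\xi,\eta)$ such that
\begin{align*}
&\xi\text{ is a character of the quantum product of $\X_1$ at }
(\id\otimes\eta)(\sigma),\\
&\eta\text{ is a character of the quantum product of $\X_2$ at }
(\xi\otimes\id)(\sigma).
\end{align*}
This description holds scheme-theoretically. It gives a K\"unneth formula for
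the big quantum cohomology rings, {\bf Corollary \ref{cor:ring}}:
\[
\BQH(\X_1\times\X_2)\simeq
\bigl(\BQH(\X_1)\hot\BQH(\X_2)\bigr)[[w_1,\dots,w_{(N_1-1)(N_2-1)}]].
\]
Our main result is {\bf Theorem \ref{thm:atoms}}: \emph{the atoms of
$\X_1\times\X_2$ are the tensor products of an atom of $\X_1$ and an atom of
$\X_2$.} It holds relative to any connected reductive group of symmetries, and
so covers Hodge atoms. No positivity, convergence or semisimplicity is
assumed, and odd cohomology is allowed.

The change of coordinates is a flow generated by a differential operator. Such
flows are used by Coates and Givental \cite{CG} and by Givental \cite{Giv}.
That a locus whose tangent vectors generate the algebra determines the whole
family is the principle of the unfolding theorem of Hertling and Manin
\cite{HM}. The use of Hodge symmetries to constrain idempotents comes from
\cite{HMT} and \cite{KKPY}. What we add is that for a product the flow is
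quadratic, so that its effect on the relations can be written down exactly.
The resulting formula lets us extend nilpotent elements away from the
decomposable locus.

Together with the blow-up formula, Theorem \ref{thm:atoms} shows that Hodge
atoms define a \emph{ring} homomorphism on the Grothendieck ring of varieties,
{\bf Theorem \ref{thm:measure}}. In particular there is an integer-valued
Euler characteristic of complex varieties, additive and multiplicative, which
is positive on all smooth projective varieties and equals $1$ on the affine
line and on every smooth projective variety with nef canonical class.

The results have three limits. They concern genus zero only. The product
formula for atoms does not extend formally to finite symmetry groups (Remark
\ref{rem:finite}). The application is stated for varieties, since the blow-up
formula that we quote is.

Section \ref{sec:prep} collects what we need from Gromov--Witten theory.
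Section \ref{sec:identity} proves the presentation, and Section
\ref{sec:atoms} derives the product formula for atoms. Section
\ref{sec:application} contains the application to the Grothendieck ring.

\subsection{Notations and Conventions}

A \emph{stack} is a connected smooth proper Deligne--Mumford stack over $\bC$
with projective coarse space. Its state space is $H(\X)=H^*(I\X,\bC)$, where
$I\X$ is the inertia stack, with the orbifold Poincar\'e pairing. The
\emph{parity} of a class is that of its ordinary cohomological degree. Its
\emph{degree} is half of its Chen--Ruan degree.

Tensor products, polynomial rings and power series rings are taken in the
super sense. The bracket $[\ ,\ ]$ is the supercommutator, and derivatives act
from the left. In a supercommutative ring the nilpotent elements form an
ideal, the nilradical, which contains all odd elements.

We fix an ample class $\omega$ on the coarse space of each stack, and use
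$\omega_1+\omega_2$ on a product. A curve class $\beta$ is counted with weight
$q^{\omega\cdot\beta}$, and $k=\bC((q))$. We refer to \cite{AGV} for orbifold
Gromov--Witten theory and use the weighted virtual classes of \cite{AJT}.

\section{Preparatory results}\label{sec:prep}

\subsection{The big quantum product}

Let $\X$ be a stack and $H=H(\X)$. For $n\ge3$ let
\[
\Omega_n:H^{\otimes n}\longrightarrow H^*(\Mbar_{0,n},k)
\]
be the weighted sum over $\beta$ of the genus zero Gromov--Witten classes.
Choose a basis $(e_a)$ of $H$ with $e_0=1$, where $e_a$ has parity $|a|$ and
degree $d_a$. Let $t=\sum t^ae_a$, with $t^a$ of parity $|a|$. The big quantum
product is defined by
\[
(v*_tw,\,y)=\sum_{m\ge0}\frac1{m!}\int_{\Mbar_{0,3+m}}
\Omega_{3+m}(v,w,y,t,\dots,t).
\]
Define $\Lambda:H\to H$ by $\Lambda e_a=(1-d_a)e_a$. The Euler field is
$E(t)=c_1(\X)+\Lambda t$. We use the following standard properties.
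\begin{enumerate}
\item[(Q1)] The product $*_t$ on $k[[t]]\otimes H$ is supercommutative and
associative, with unit $1$.
\item[(Q2)] There is an even $W\in k[[t]]\otimes\operatorname{End}(H)$ with
$\partial W/\partial t^a=e_a*_t$. It is the Hessian of the genus zero
potential.
\item[(Q3)] For $v,w\in H$, differentiation along $E$ gives
\[
\partial_E(v*w)=\Lambda(v*w)-\Lambda v*w-v*\Lambda w+v*w .
\]
\end{enumerate}
By (Q1) and (Q2) the product does not depend on $t^0$.

\begin{defi}
The \emph{big quantum cohomology ring} $\BQH(\X)$ is the $k$-algebra
$\bigl(k[[t^a:a\ne0]]\otimes H,\ *_t\bigr)$.
\end{defi}

\subsection{Decomposable parameters}

Let $\X_1,\X_2$ be stacks with state spaces $H_1,H_2$. The state space of
$\X_1\times\X_2$ is $H_1\otimes H_2$, compatibly with units, pairings and
degrees.

\begin{theo}[\cite{Beh}, \cite{AJT}]\label{thm:AJT}
For $v_i\in H_1$ and $w_i\in H_2$ we have, with the Koszul sign,
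\[
\Omega_n^{\X_1\times\X_2}(v_1\otimes w_1,\dots,v_n\otimes w_n)
=\pm\,\Omega_n^{\X_1}(v_1,\dots,v_n)\cup\Omega_n^{\X_2}(w_1,\dots,w_n).
\]
\end{theo}

The following consequence is known; compare \cite{Kau}.

\begin{lemm}\label{lem:decomposable}
The quantum product of $\X_1\times\X_2$ at $t\otimes1+1\otimes s$ is the
tensor product of the quantum products of $\X_1$ at $t$ and of $\X_2$ at $s$.
\end{lemm}

\begin{proof}
Expand the three-point function of classes $v_i\otimes w_i$, $i=1,2,3$. The
term with $m$ copies of $t\otimes1$ and $l$ copies of $1\otimes s$ has
coefficient $1/(m!\,l!)$. Inserting the unit in a Gromov--Witten class pulls
it back along a forgetful map. By Theorem \ref{thm:AJT}, the integrand of this
term is therefore the pull-back of
\[
\pm\,\Omega^{\X_1}_{3+m}(v_1,v_2,v_3,t,\dots,t)\times
\Omega^{\X_2}_{3+l}(w_1,w_2,w_3,s,\dots,s)
\]
along $\Mbar_{0,3+m+l}\to\Mbar_{0,3+m}\times\Mbar_{0,3+l}$. This map is
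birational, so the integral factors. The sign does not depend on $m$ or $l$,
because $t$ and $s$ are even. Summing over $m$ and $l$ gives the result.
\end{proof}

\section{Identity for big quantum products}\label{sec:identity}

In this section we prove {\bf Theorem \ref{thm:presentation}}. We use nothing
about the three stacks except (Q1)--(Q3), Lemma \ref{lem:decomposable}, and
the additivity of degrees and of $c_1$.

\subsection{Set-up}

Put $H=H_1\otimes H_2$. Choose bases $(e_a)$ of $H_1$ and $(f_b)$ of $H_2$ as
above, with $e_0=1$ and $f_0=1$. The index $a$ always refers to $H_1$ and the
index $b$ to $H_2$. Introduce independent variables
\[
t=\sum t^ae_a,\qquad s=\sum s^bf_b,\qquad
\sigma=\sum\sigma^{ab}\,e_a\otimes f_b ,
\]
and denote the corresponding derivatives by $\partial_a$, $\partial'_b$ and
$\partial_{ab}$. We call $\sigma^{ab}$ a \emph{mixed variable} if $a\ne0$ and
$b\ne0$. Put
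\[
\cO=k[[t,s,\sigma]],\qquad D=\sum\sigma^{ab}\partial_{ab},
\]
and let $J\subset\cO$ be the ideal generated by all the $\sigma^{ab}$. The
operator $D$ multiplies a series that is homogeneous in $\sigma$ by its
$\sigma$-degree.

\subsection{The map $\Phi$}

\begin{lemm}\label{lem:Phi}
There is a unique even element $\Phi\in\cO\otimes H$ such that
\begin{equation}\label{eq:flow}
\Phi\equiv t\otimes1+1\otimes s\pmod J,\qquad
D\Phi=\sum_{a,b}\sigma^{ab}\,\partial_a\Phi*_\Phi\partial'_b\Phi .
\end{equation}
It does not depend on the bases. The congruence
$\Phi\equiv t\otimes1+1\otimes s+\sigma$ holds modulo $J^2$, and also modulo
the ideal generated by the mixed variables.
\end{lemm}

\begin{proof}
The part of $\sigma$-degree $m$ of the right side of the differential equation
involves only the parts of $\Phi$ of $\sigma$-degree less than $m$. This gives
existence and uniqueness. The right side is the contraction of $\sigma$ with
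the differentials of $\Phi$ in $t$ and in $s$, so it is independent of the
bases.

By Lemma \ref{lem:decomposable} we have
$(e_a\otimes1)*(1\otimes f_b)=e_a\otimes f_b$ at decomposable parameters. This
gives the congruence modulo $J^2$. If $a=0$ or $b=0$, the same equality holds
at every parameter. Hence $t\otimes1+1\otimes s+\sigma$ solves the recursion
when the mixed variables are set to zero.
\end{proof}

\subsection{The operator $N$}

Let $C_a$, $C'_b$ and $C_{ab}$ be the operators of $*_\Phi$-multiplication on
$\cO\otimes H$ by $\partial_a\Phi$, $\partial'_b\Phi$ and $\partial_{ab}\Phi$.
They supercommute by (Q1). Define
\[
\mathsf T^a=t^a+\sum_b(-1)^{|a||b|}\sigma^{ab}C'_b,\qquad
\mathsf S^b=s^b+\sum_a\sigma^{ab}C_a ,
\]
and consider the even differential operator
\[
N=D-\sum_{a,b}\sigma^{ab}\bigl(\partial_a\circ C'_b+C_a\circ\partial'_b\bigr).
\]

\begin{prop}\label{prop:N}
The operator $N$ commutes with $C_a$, $C'_b$, $\mathsf T^a$ and $\mathsf S^b$.
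Moreover
\[
[N,\ C_{ab}-C_aC'_b]=-(C_{ab}-C_aC'_b).
\]
\end{prop}

\begin{proof}
Let $z$ be an even variable, and put
\[
P_a=z\partial_a+C_a,\qquad P'_b=z\partial'_b+C'_b,\qquad
P_{ab}=z\partial_{ab}+C_{ab}.
\]
By (Q2) the operators $C$ are the partial derivatives of $W(\Phi)$. Since they
also supercommute, all the operators $P$ supercommute. The bracket of each $P$
with its own variable is $z$, and its bracket with any other variable is zero.

Consider the even operator
\[
\cG=\sum_{a,b}\sigma^{ab}\,(P_{ab}-P_aP'_b).
\]
It is a polynomial in $z$. Its constant term vanishes by \eqref{eq:flow} and
associativity, and its linear term is $zN$. The bracket relations give
\begin{gather*}
[\cG,P_a]=[\cG,P'_b]=0,\qquad [\cG,\sigma^{ab}]=z\sigma^{ab},\qquad
[\cG,P_{ab}]=-z(P_{ab}-P_aP'_b),\\
[\cG,t^a]=-z\sum_b(-1)^{|a||b|}\sigma^{ab}P'_b,\qquad
[\cG,s^b]=-z\sum_a\sigma^{ab}P_a .
\end{gather*}
Hence $\cG$ commutes with
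\[
P_a,\qquad P'_b,\qquad t^a+\sum_b(-1)^{|a||b|}\sigma^{ab}P'_b,\qquad
s^b+\sum_a\sigma^{ab}P_a,
\]
and $[\cG,P_{ab}-P_aP'_b]=-z(P_{ab}-P_aP'_b)$. Take the coefficient of $z$ in
each of these relations.
\end{proof}

\begin{lemm}\label{lem:vanishing}
Let $R$ be an $\cO$-linear endomorphism of $\cO\otimes H$ with $[N,R]=-cR$.
Suppose that $c=1$, or that $c=0$ and $R\equiv0$ modulo $J$. Then $R=0$.
\end{lemm}

\begin{proof}
Suppose $R\neq0$, and let $R_m$ be its nonzero part of lowest $\sigma$-degree
$m$. In both cases $m+c>0$. The operator $N-D$ raises the $J$-adic order. So
for $v\in H$ we have
\[
[N,R]v\equiv mR_mv\pmod{J^{m+1}}.
\]
Thus $(m+c)R_m=0$, a contradiction.
\end{proof}

\subsection{The presentation}

Let $\varphi(\sigma)=\Phi|_{t=s=0}$. By Lemma \ref{lem:Phi}, $\varphi$ is a
formal change of coordinates on $H$ tangent to the identity. Put
\[
\cA=\bigl(k[[\sigma]]\otimes H,\ *_{\varphi(\sigma)}\bigr),\qquad
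\xi_a=\partial_{a0}\varphi,\qquad \eta_b=\partial_{0b}\varphi .
\]
Thus $\cA$ is the full family of quantum products of $\X_1\times\X_2$, written
in the coordinates $\sigma$. We write its product by juxtaposition, and define
\[
T^a=\sum_b(-1)^{|a||b|}\sigma^{ab}\eta_b,\qquad
S^b=\sum_a\sigma^{ab}\xi_a .
\]
Let $c_{aa'}^{a''}(t)$ and $\tilde c_{bb'}^{\,b''}(s)$ be the structure
constants of the quantum products of $\X_1$ and $\X_2$. Let
$\sum E_1^a(t)e_a$ and $\sum E_2^b(s)f_b$ be their Euler fields.

\begin{theo}\label{thm:presentation}
\begin{enumerate}
\item We have $\partial_{ab}\varphi=\xi_a\eta_b$ in $\cA$.
\item The algebra $\cA$ is the quotient of $k[\xi,\eta][[\sigma]]$ by the
relations $\xi_0=\eta_0=1$ and
\[
\xi_a\xi_{a'}=\sum_{a''}c_{aa'}^{a''}(T)\,\xi_{a''},\qquad
\eta_b\eta_{b'}=\sum_{b''}\tilde c_{bb'}^{\,b''}(S)\,\eta_{b''}.
\]
\item The Euler field of $\X_1\times\X_2$ is the element
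\[
E(\varphi(\sigma))=\sum_aE_1^a(T)\,\xi_a+\sum_bE_2^b(S)\,\eta_b
-\sum_{a,b}\sigma^{ab}\xi_a\eta_b .
\]
\end{enumerate}
\end{theo}

\begin{proof}
Consider the $\cO$-linear operators
\[
C_0-\id,\qquad C_aC_{a'}-\sum_{a''}c_{aa'}^{a''}(\mathsf T)\,C_{a''}.
\]
The substitution makes sense because the $\mathsf T^a$ supercommute and have
entries in the maximal ideal of $\cO$. The operator $N$ is continuous for the
topology of that ideal. By Proposition \ref{prop:N} it therefore commutes with
both operators. Modulo $J$ we have $\mathsf T^a=t^a$ and, by Lemma
\ref{lem:decomposable}, $C_a=(e_a*_t)\otimes\id$. So both operators vanish
modulo $J$. By Lemma \ref{lem:vanishing} they vanish. The same argument
applies to $C'_b$ and $\mathsf S^b$.

Proposition \ref{prop:N} and Lemma \ref{lem:vanishing} also give
$C_{ab}=C_aC'_b$. In particular $C_{a0}=C_a$ and $C_{0b}=C'_b$, so that
\begin{equation}\label{eq:xieta}
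\xi_a=\partial_a\Phi|_{t=s=0},\qquad \eta_b=\partial'_b\Phi|_{t=s=0}.
\end{equation}
Apply all these operator identities to $1$ and set $t=s=0$. This proves (1),
and shows that the relations in (2) hold in $\cA$.

Let $\cA'$ be the quotient described in (2). It is $\sigma$-adically complete,
being a quotient of a noetherian complete ring. Modulo $\sigma$ it is spanned
by the $\xi_a\eta_b$. Hence these elements generate $\cA'$ as a
$k[[\sigma]]$-module. By (1) their images form a basis of $\cA$. So
$\cA'\to\cA$ is an isomorphism, which proves (2).

For (3), consider the derivation
\[
\cE=\sum_aE_1^a(t)\partial_a+\sum_bE_2^b(s)\partial'_b
+\sum_{a,b}(1-d_a-d_b)\sigma^{ab}\partial_{ab},
\]
and put $Y=\cE\Phi-E(\Phi)$. Then $Y\equiv0$ modulo $J$. We have $[\cE,D]=0$
and
\[
\cE\partial_a\Phi=\partial_aY+\Lambda\partial_a\Phi-(1-d_a)\partial_a\Phi,
\]
and similarly for $\partial'_b\Phi$. Apply $\cE$ to the differential equation
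\eqref{eq:flow}. By (Q3), the terms on the right that do not contain $Y$ add
up to $\Lambda D\Phi=D(E(\Phi))$. What remains is
\[
DY=\sum_{a,b}\sigma^{ab}\Bigl(\partial_aY*\partial'_b\Phi
+\partial_a\Phi*\partial'_bY
+(\partial_Y*)(\partial_a\Phi,\partial'_b\Phi)\Bigr),
\]
where $\partial_Y*$ is the derivative of the product in the direction $Y$.
Induction on the $\sigma$-degree gives $Y=0$. Now set $t=s=0$ and use (1) and
\eqref{eq:xieta}. Since $T^a\xi_a=\sum_b\sigma^{ab}\xi_a\eta_b$ and
$S^b\eta_b=\sum_a\sigma^{ab}\xi_a\eta_b$, we obtain (3).
\end{proof}

\begin{coro}\label{cor:ring}
There is an isomorphism of $k$-algebras
\[
\BQH(\X_1\times\X_2)\simeq
\bigl(\BQH(\X_1)\hot_k\BQH(\X_2)\bigr)[[\sigma^{ab}:a\ne0,\ b\ne0]].
\]
\end{coro}

\begin{proof}
We have $\partial_{00}\varphi=1$, and the quantum product does not depend on
the unit coordinate. So the left side is isomorphic to $\cA/(\sigma^{00})$. In
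the presentation of Theorem \ref{thm:presentation}, eliminate $\xi_0=\eta_0=1$.
For $a\ne0$ and $b\ne0$, the differences $T^a-\sigma^{a0}$ and
$S^b-\sigma^{0b}$ are linear in the mixed variables, with coefficients in
$k[\xi,\eta]$. We may therefore use $T^a,S^b$ as variables in place of
$\sigma^{a0},\sigma^{0b}$. The relations become those of $\BQH(\X_1)$ in
$(T,\xi)$ and those of $\BQH(\X_2)$ in $(S,\eta)$, and the mixed variables are
free.
\end{proof}

\begin{exam}
For $\bP^1\times\bP^1$ let $e_1,f_1$ be the point classes of the factors. Put
$Q_1=qe^{\sigma^{10}}$, $Q_2=qe^{\sigma^{01}}$ and $\epsilon=\sigma^{11}$. The
whole big quantum product is given by the two relations
\[
\xi^2=Q_1e^{\epsilon\eta},\qquad \eta^2=Q_2e^{\epsilon\xi}.
\]
\end{exam}

\begin{rema}
The model for Theorem \ref{thm:presentation} is the unfolding
\[
g(x)+h(y)+\sum\sigma^{ab}e_a(x)f_b(y)
\]
of a Thom--Sebastiani sum. At a critical point, $x$ is critical for an
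unfolding of $g$ whose parameters depend on $y$, and conversely.
\end{rema}

\section{Atoms}\label{sec:atoms}

We now derive the consequences of {\bf Theorem \ref{thm:presentation}} for the
generic decomposition of quantum cohomology.

\subsection{Symmetry groups and atoms}

\begin{defi}
A \emph{symmetry group} of a stack $\X$ is a connected reductive complex group
$G$, acting algebraically on $H=H(\X)$ and preserving the parity, the degree,
the unit, the pairing and all the $\Omega_n$.
\end{defi}

\begin{exam}\label{ex:hodge}
The trivial group is a symmetry group of every stack. If $X$ is a variety, so
is the complexified Hodge group of $H^*(X,\bQ)$. It is connected and
reductive, and it preserves the $\Omega_n$ because the virtual classes and the
cohomology of $\Mbar_{0,n}$ are algebraic. Its invariants in $H$ are spanned
by the Hodge classes. To treat several varieties at once we use the Hodge
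group of the direct sum of their cohomologies, which maps onto the Hodge group
of each.
\end{exam}

Choose a graded $G$-stable complement $H'$ to $\bC\cdot1$, and take the $e_a$
with $a\ne0$ in $H'$. Let $V$ be the space of even $G$-invariant vectors in
$H'$. Let $\cO_V$ be the ring of formal functions on $V$ with coefficients in
$k$, and let $K$ be an algebraic closure of its fraction field. Restricting
the parameter $t$ to $V$ gives a finite-dimensional $K$-algebra
$(K\otimes H,*_t)$. It is a product of local algebras $H_\chi$, indexed by its
characters $\chi:K\otimes H\to K$.

\begin{defi}
The algebras $H_\chi$ are the \emph{$G$-atoms} of $\X$, and $\nu_G(\X)$ is
their number. When $G$ is the Hodge group they are the \emph{Hodge atoms}.
\end{defi}

\begin{lemm}\label{lem:atoms}
\begin{enumerate}
\item Each $\chi$ is $G$-invariant and vanishes on odd classes. Each $H_\chi$
is $G$-stable, hence isomorphic to $K\otimes U_\chi$ for a complex super
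representation $U_\chi$ of $G$.
\item Put $u_\chi=\chi(E)$. Then $\partial_vu_\chi=\chi(v)$ for $v\in V$. The
$u_\chi$ are distinct, and the $H_\chi$ are the generalized eigenspaces of
$E*$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $t$ is fixed by $G$, the group acts by algebra automorphisms. It
permutes the finitely many primitive idempotents. The stabilizer of each is
closed and of finite index, so it is all of $G$. Odd elements are nilpotent.
This proves (1).

The derivation $\partial_v$ extends to $K$. Properties (Q2) and (Q3) give
\[
\partial_v(E*)=v*+[\Lambda,v*].
\]
Let $\pi$ be the projector onto $H_\chi$ and $m=\dim H_\chi$. We differentiate
the equality $mu_\chi=\tr(\pi\circ E*)$, in which $\tr$ is the ordinary trace.
The operator $\partial_v\pi$ exchanges the image and the kernel of $\pi$, so
it contributes nothing. Nor does $[\Lambda,v*]$, because $\pi$ commutes with
$v*$. Hence $\partial_vu_\chi=\chi(v)$.

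If $u_\chi=u_{\chi'}$, then $\chi$ and $\chi'$ agree on $V$ and on $1$. By
(1), both vanish on odd classes and on the nontrivial isotypic components of
$H$. So $\chi=\chi'$.
\end{proof}

\begin{rema}\label{rem:conventions}
In \cite{KKPY} one keeps all Novikov variables $Q^\beta$ and takes the
generalized eigenspaces of $E*$ at a general point of a non-archimedean Hodge
locus. The eigenspaces are then grouped into classes and counted with
multiplicity. This yields the same collection of representations $(U_\chi)$.

Indeed, the collection is determined by the coincidences among the eigenvalues
of $E*$ on the isotypic components of $H$. These are determined by knowing
which polynomials in the entries of $E*$ vanish. By the divisor equation, such
a polynomial is a series
$\sum_\beta c_\beta(t')Q^\beta e^{t_2\cdot\beta}$ over numerical curve
classes, where $t_2$ is the divisor part of $t$ and $t'$ is the rest. In
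either convention it vanishes exactly when all $c_\beta$ vanish. In particular
the collection does not depend on $\omega$.
\end{rema}

\subsection{Lifting nilpotent elements}

Let $G$ be a symmetry group of both $\X_1$ and $\X_2$. By Theorem
\ref{thm:AJT} it is a symmetry group of $\X_1\times\X_2$, acting diagonally.
Let $H_i'$ and $V_i$ be as above. For the product we may take
\[
V=V_1\oplus V_2\oplus V_{12},
\]
where $V_{12}$ is the space of even invariants in $H_1'\otimes H_2'$. In
general $V_{12}$ is larger than $V_1\otimes V_2$. For the Hodge group it
contains, for instance, the Hodge correspondences between the transcendental
parts of $H_1$ and $H_2$.

The uniqueness in Lemma \ref{lem:Phi} shows that $\Phi$ is $G$-equivariant. So
$\varphi$ induces, modulo the unit direction, a formal automorphism of $V$. By
the same lemma it is the identity on $V_1\oplus V_2$. The $G$-atoms of
$\X_1\times\X_2$ can therefore be computed from
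\[
\cA_V=\cO_V\otimes_{k[[\sigma]]}\cA .
\]
Let $\fp\subset\cO_V$ be the prime ideal of $V_1\oplus V_2$, and put
$\cA_i=(\cO_{V_i}\otimes H_i,*)$. By Lemma \ref{lem:decomposable},
\begin{equation}\label{eq:special}
\cA_V/\fp\cA_V=\cA_1\hot_k\cA_2 .
\end{equation}

\begin{prop}\label{prop:lift}
Every nilpotent element of $\cA_1$ or of $\cA_2$ is the reduction modulo $\fp$
of a nilpotent element of $\cA_V$.
\end{prop}

\begin{proof}
We treat $\cA_1$; the argument for $\cA_2$ is the same. By Theorem
\ref{thm:presentation}(2) there is a ring homomorphism
\[
\alpha:\BQH(\X_1)\longrightarrow\cA_V,\qquad
t^a\mapsto T^a\ \ (a\ne0),\qquad e_a\mapsto\xi_a .
\]
The mixed variables vanish modulo $\fp$. So $T^a\equiv\sigma^{a0}$ for
$a\ne0$, and $\xi_a\equiv e_a\otimes1$ by Lemma \ref{lem:Phi}. Thus the
reduction of $\alpha$ modulo $\fp$ is the restriction map
$\rho:\BQH(\X_1)\to\cA_1$, followed by the inclusion in \eqref{eq:special}.
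The map $\rho$ is surjective. Its kernel is generated by the linear forms
$\ell(t)$ on $H_1'$ that vanish on $V_1$.

We claim that each $\alpha(\ell)$ is nilpotent. Since $\cA_V$ is free over
$\cO_V$, it suffices to show that every character $\chi$ of
$K\otimes_{\cO_V}\cA_V$ vanishes on $\alpha(\ell)$. By \eqref{eq:xieta} and the
equivariance of $\Phi$, the linear map
\[
\eta:H_2\longrightarrow\cA_V,\qquad f_b\mapsto\eta_b,
\]
is even and $G$-equivariant. By Lemma \ref{lem:atoms}(1), the functional
$\chi\circ\eta$ is $G$-invariant and vanishes on odd classes. The generic
vector $\sigma$ of $V$ is even and $G$-invariant. Therefore
\[
\sum_a\chi(T^a)\,e_a=\bigl(\id\otimes(\chi\circ\eta)\bigr)(\sigma)
\]
is an even $G$-invariant vector of $K\otimes H_1$. Its component in
$K\otimes H_1'$ lies in $K\otimes V_1$. Hence $\chi(\alpha(\ell))=0$, which
proves the claim.

So $\alpha$ maps $\ker\rho$ into the nilradical. Let $n\in\cA_1$ be nilpotent,
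and choose $\tilde n$ with $\rho(\tilde n)=n$. Some power of $\tilde n$ lies
in $\ker\rho$. Then $\alpha(\tilde n)$ is nilpotent and reduces to $n$.
\end{proof}

\subsection{Product formula}

\begin{theo}\label{thm:atoms}
Let $G$ be a symmetry group of the stacks $\X_1$ and $\X_2$. Then
\[
\nu_G(\X_1\times\X_2)=\nu_G(\X_1)\,\nu_G(\X_2).
\]
The $G$-atoms of $\X_1\times\X_2$ are indexed by the pairs $(\chi_1,\chi_2)$,
where $\chi_i$ indexes a $G$-atom of $\X_i$. At the generic point of
$V_1\oplus V_2$ they specialize to the algebras
$H_{\chi_1}\otimes H_{\chi_2}$, on which $E*$ has pairwise distinct
eigenvalues. In particular
\[
U_{(\chi_1,\chi_2)}\simeq U_{\chi_1}\otimes U_{\chi_2}.
\]
\end{theo}

\begin{proof}
Write $\nu,\nu_1,\nu_2$ for the three numbers. Let $\cN\subset\cA_V$ and
$\cN_i\subset\cA_i$ be the nilradicals. A reduced finite algebra over a field
of characteristic zero is \'etale. So $\nu$ is the generic rank of the finite
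$\cO_V$-module $\cA_V/\cN$, and $\nu_i$ is the generic rank of $\cA_i/\cN_i$.

Let $\kappa$ be the residue field of $\fp$. By \eqref{eq:special} and
Proposition \ref{prop:lift}, the fibre $\kappa\otimes(\cA_V/\cN)$ is a quotient
of
\[
\bigl(\kappa\otimes_{\cO_{V_1}}\cA_1/\cN_1\bigr)\otimes_\kappa
\bigl(\kappa\otimes_{\cO_{V_2}}\cA_2/\cN_2\bigr).
\]
This space has dimension $\nu_1\nu_2$. The generic rank of a finite module is
at most the dimension of any fibre. Hence $\nu\le\nu_1\nu_2$.

Let $R$ be the strict henselization of $\cO_V$ at $\fp$. It is a regular local
ring with residue field $\bar\kappa$, and it embeds in $K$ over $\cO_V$. Over
an algebraically closed field, a tensor product of finite local algebras is
local. So the local factors of $\bar\kappa\otimes\cA_V$ are the $\nu_1\nu_2$
algebras $H_{\chi_1}\otimes H_{\chi_2}$, with scalars extended to
$\bar\kappa$. Their idempotents are even and $G$-invariant. They lift uniquely
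to the even part of $R\otimes\cA_V$, and the lifts are $G$-invariant by
uniqueness.

We obtain a decomposition of $R\otimes\cA_V$ into $\nu_1\nu_2$ nonzero
$G$-stable factors, each free over $R$. Since $\nu\le\nu_1\nu_2$, each factor
becomes local over $K$, and $\nu=\nu_1\nu_2$. The even and odd parts of an
isotypic component of a factor are direct summands of a free $R$-module. So
they have the same ranks over $K$ as over $\bar\kappa$. This gives the formula
for $U_{(\chi_1,\chi_2)}$.

Finally, the eigenvalue of $E*$ on $H_{\chi_1}\otimes H_{\chi_2}$ is
$u_{\chi_1}+u_{\chi_2}$. As in Lemma \ref{lem:atoms}(2), its derivatives along
$V_1$ and $V_2$ determine $\chi_1$ and $\chi_2$.
\end{proof}

\begin{coro}
The big quantum cohomology of $\X_1\times\X_2$ is generically semisimple if
and only if this is so for both $\X_1$ and $\X_2$.
\end{coro}

\begin{proof}
Take $G$ trivial. Generic semisimplicity means that every atom has dimension
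one, and dimensions multiply by Theorem \ref{thm:atoms}.
\end{proof}

The ``if'' part of this corollary goes back to \cite{Kau}.

\begin{rema}\label{rem:finite}
Connectedness of $G$ is essential to the argument. Consider the Frobenius
manifold $A_2$, with basis $1,x$ and product $x*_tx=t^1\cdot1$. The group
$\mu_3$, acting on $x$ by a nontrivial character, preserves the product. On
the fixed locus $t^1=0$ the algebra is local. Let $\mu_3$ act on two copies of
$A_2$ by opposite characters. Then $\sigma=\epsilon\,x\otimes x$ is invariant,
and Theorem \ref{thm:presentation} gives the relations
\[
\xi^2=\epsilon\eta,\qquad\eta^2=\epsilon\xi .
\]
These have four solutions. So a tensor product of two local factors can split
at an invariant parameter. In particular Theorem \ref{thm:atoms} does not
follow from Lemma \ref{lem:decomposable} by semicontinuity.
\end{rema}

\section{Application to the Grothendieck ring of varieties}
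\label{sec:application}

Let $\KVar$ be the Grothendieck ring of complex varieties, and let $\bL$ be the
class of the affine line. Let $\mathrm{Hg}$ be the inverse limit of the
complexified Hodge groups of Example \ref{ex:hodge}. Let $\fM$ be the monoid,
under tensor product, of isomorphism classes of nonzero finite-dimensional
algebraic representations of $\mathrm{Hg}$. We write $\langle U\rangle$ for the
basis element of the monoid ring $\bZ[\fM]$ given by $U$. Note that
$\langle U\oplus U'\rangle$ is not $\langle U\rangle+\langle U'\rangle$.

For a connected smooth projective variety $X$, put
\[
\at(X)=\sum_\chi\langle U_\chi\rangle\in\bZ[\fM],
\]
where the sum runs over the Hodge atoms of $X$. By Remark
\ref{rem:conventions}, the decomposition theorems for Hodge atoms take the
following form.

\begin{theo}[\cite{KKPY}, based on \cite{Iri}, \cite{IK}]\label{thm:blowup}
Let $Z$ be a connected smooth projective variety.
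\begin{enumerate}
\item If $F$ is a vector bundle of rank $r$ on $Z$, then
$\at(\bP(F))=r\at(Z)$.
\item If $Z\subset X$ has codimension $r\ge2$, then
$\at(\mathrm{Bl}_ZX)=\at(X)+(r-1)\at(Z)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:measure}
There is a unique ring homomorphism
\[
\at:\KVar\longrightarrow\bZ[\fM]
\]
sending the class of each connected smooth projective variety $X$ to $\at(X)$.
It sends $\bL$ to $1$. In particular the number of Hodge atoms extends to a
ring homomorphism
\[
\nu:\KVar\longrightarrow\bZ .
\]
For $X$ connected, smooth and projective we have $\nu(X)\ge1$, with equality
if the canonical class of $X$ is nef.
\end{theo}

\begin{proof}
By Bittner's theorem \cite{Bit}, the abelian group $\KVar$ is generated by the
classes of connected smooth projective varieties, subject to the relations
\[
[\mathrm{Bl}_ZX]-[\bP(N_{Z/X})]=[X]-[Z].
\]
Theorem \ref{thm:blowup} shows that $\at$ respects these relations. Theorem
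\ref{thm:atoms} gives $\at(X\times Y)=\at(X)\at(Y)$ on generators. So $\at$ is
a ring homomorphism. We have $\at(\bL)=\at(\bP^1)-1=1$. The map $\nu$ is the
composite of $\at$ with the homomorphism $\langle U\rangle\mapsto1$.

The last assertion is observed in \cite{KKPY}. If the canonical class is nef
and $t\in V$, the dimension axiom shows that $e_a*_te_{a'}$ involves only
classes of degree at least $d_a+d_{a'}$. So the classes of positive degree
span a nilpotent ideal of codimension one, and the algebra is local.
\end{proof}

The homomorphism $\nu$ does not factor through rational Hodge structures. A
fake projective plane has the same rational Hodge structure as $\bP^2$, but
$\nu$ takes the value $1$ on it and the value $3$ on $\bP^2$.

\begin{coro}
All varieties below are connected, smooth and projective.
\begin{enumerate}
\item If $X\to B$ is a Zariski locally trivial fibration with fibre $F$, then
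$\at(X)=\at(B)\at(F)$.
\item If $[X][Y]=[X'][Y]$ in $\KVar[\bL^{-1}]$, or just in $\KVar/(\bL-1)$,
then $\at(X)=\at(X')$.
\item If the big quantum cohomology of $X$ is not generically semisimple, then
the class of $X$ in $\KVar/(\bL-1)$ is transcendental over $\bZ$.
\end{enumerate}
\end{coro}

\begin{proof}
In (1) we have $[X]=[B][F]$, and Theorem \ref{thm:measure} applies.

The characters of representations of a connected reductive group lie in its
coordinate ring, which is a domain. So $\fM$ is cancellative. If two
characters have the same $m$-th power, they differ by a constant root of
unity, and evaluation at the identity shows that they are equal. Hence $\fM$
embeds in a torsion-free abelian group. Choose a total order on this group
compatible with the multiplication.

Comparison of leading terms shows that $\bZ[\fM]$ is a domain. Since
$\at(Y)\ne0$, this proves (2). In (3), some $U_\chi$ has dimension greater
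than one. After reversing the order if necessary, the leading term of $\at(X)$
is greater than $1$. The powers of $\at(X)$ then have distinct leading terms,
so they are linearly independent over $\bZ$.
\end{proof}

\end{document}
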